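# Sensitivity of continuous gravitational-wave searches with a retunable interferometer

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blind searches for continuous gravitational waves add the power in many short segments of data, and previous optimisations take the noise spectrum as given. Here the tuning of the interferometer is optimised too, at fixed laser power, squeezing and noise floor. The best static tuning has effective noise $S_0+S_B$, where $S_0$ is the floor and $S_B$ is the shot noise spread evenly over the band. When $S_B>S_0$, stepping a narrow tuning through the band lowers this to $2\sqrt{S_0S_B}$. We prove that no other schedule, even an adaptive one, does better asymptotically. If the floor is negligible, a sequential sweep detects any slowly drifting signal without templates or a trials factor, at nearly linear cost. Its threshold is optimal for small false dismissal probability, where it equals that of a targeted search. Illustrative kilohertz detectors gain factors of 1.2 to 1.9 in strain.

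## 1 Introduction

The LIGO, Virgo and KAGRA network completed its fourth observing run in November 2025, and no continuous gravitational wave (CW) has been found so far. In 2009, Fairhurst, Guidi, Hello, Whelan and Woan [1] reported all-sky strain limits near $10^{-24}$. The first part of the fourth run has brought the population-averaged limit down to $9.7\times10^{-26}$ near 290 Hz [2].

The obstacle described in [1] is still present. A coherent blind search needs too many templates, so the data are cut into segments of length $\tau$ whose powers are added. With observing time $T$ and noise spectral density $S$, the detectable amplitude scales as $S^{1/2}(T\tau)^{-1/4}$. Segment lengths, template banks and data spans have been optimised in detail [3–5], for a given $S$.

At high frequency, however, $S$ is partly a matter of choice. Signal recycling trades bandwidth for peak sensitivity [6], subject to a sum rule [7, 8]. This article determines how that freedom is best used. The resulting threshold lies below that of every semi-coherent search with the same segment length on any static tuning of the same instrument.

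The closest earlier work concerns axion dark matter. Chaudhuri et al. [9] maximised the frequency integral of $S^{-2}$ under a sum rule, and showed that resonant scanning beats broadband operation. The optimisation of the spectral shape below is of the same form as theirs. Jungkind et al. [10] proposed scanning GEO600 and computed the coherent signal-to-noise ratio at each tuning. Prix [11] noted that a more sensitive network allows a shorter, and hence cheaper, CW search. The removal of trials factors by sequential measurement is known in statistics [12–14].

To our knowledge, two results are new here. One is the exact asymptotic threshold for a semi-coherent search over all adaptive tuning schedules. The other is a template-free sweep for drifting signals, with a matching lower bound.

Both concern attainable sensitivity in a stated noise model. No data are analysed and no new observational limit is set. The gains require an interferometer that can be retuned, and cannot be recovered from archived data.

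Section 2 treats continuous waves, Section 3 notes a consequence for stochastic backgrounds, and Section 4 discusses the limitations.

## 2 Continuous Waves

### 2.1 Sources and detector noise

We consider a received signal $h\cos\phi(t)$, whose frequency $f(t)=\dot\phi/2\pi$ lies in a band of width $B$. The amplitude $h$ is taken to be constant, so the daily antenna modulation is ignored.

Above a few hundred hertz, the one-sided noise spectrum can be written as

$$S(f)=S_0+S_{\rm q}(f). \tag{1}$$

The floor $S_0$ contains classical noise and the vacuum noise admitted by internal optical loss. We treat it as constant across the band. The shot noise $S_{\rm q}$ depends on the tuning. For coupled arm and recycling cavities with resonance $\omega_s$ and bandwidth $\gamma$, Eq. (4) of [15] gives

$$\frac1{S_{\rm q}}=\frac{4A\,\gamma\,\omega_s^2}{\gamma^2\Omega^2+(\Omega^2-\omega_s^2)^2},\qquad A=\frac{L\,\omega_0P\,e^{2r}}{\hbar c}. \tag{2}$$

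Here $\Omega=2\pi f$, $L$ is the arm length, $\omega_0$ the laser angular frequency, $P$ the arm power and $e^{2r}$ the squeezing factor. The integral of Eq. (2) over $f>0$ equals $A$ for every $\omega_s$ and $\gamma$. This is an instance of Mizuno's sum rule [7].

We call a *tuning* any spectrum (1) that satisfies

$$\int_0^\infty\frac{df}{S_{\rm q}(f)}\le A, \tag{3}$$

and define

$$S_B=B/A,\qquad Q=S_B/S_0 .$$

The flat tuning has $S=S_0+S_B$ throughout the band. A tuning concentrated on one $n$th of the band has $S=S_0+S_B/n$ there. Such flat-topped shapes are idealisations, and a single resonance is considered in Section 2.6.

### 2.2 Search methods

A *look* is an interval of length $\tau$ during which the tuning is fixed. Retuning is taken to be instantaneous. We use the standard Gaussian model for the normalised Fourier coefficients at $f_j=j/\tau$:

$$y_j=\sqrt{\frac{h^2\tau}{2S(f_j)}}\;c_j+n_j,\qquad c_j=\frac1\tau\int_0^\tau e^{i\phi(t)-2\pi if_jt}\,dt . \tag{4}$$

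The $n_j$ are independent complex Gaussians with $E|n_j|^2=1$, and $\sum_j|c_j|^2=1$. The integral (3) is read as a sum over these bins.

A semi-coherent search uses $K=T/\tau$ looks and keeps only powers. Divide the band into $M$ equal sub-bands, each narrow enough that the noise is constant across it. Each sub-band holds $m$ templates, so there are $N=Mm$ in all.

Template $j$ yields a power $X_{kj}$ in look $k$, which is exponential with unit mean in noise. If it matches a signal in sub-band $b$, then $X_{kj}$ is distributed as $|\sqrt{s_{kb}}+n|^2$, where

$$s_{kb}=\frac{h^2\tau}{2S_{kb}} \tag{5}$$

and $S_{kb}$ is the noise in that look and sub-band. As usual we treat the templates as independent. This is needed only for the lower bounds.

We allow any decision rule based on these powers, which covers the power sums and number counts used in practice. A schedule is *adaptive* if each tuning may depend on earlier data and on independent random numbers. The false alarm probability of the whole search must be at most $\alpha$. The false dismissal probability must be at most $\beta$ for every signal considered.

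### 2.3 Sensitivity of semi-coherent searches

The regime of interest has many more segments than $\ln N$, as in the searches of [2].

**Theorem 1.** Let $Q\ge1$ be an integer dividing $M$ and $K$. Fix $M$ and $Q$, and let $m\to\infty$ with $K/\ln m\to\infty$. Let $\alpha,\beta\to0$ slowly enough that $\ln(1/\alpha)=o(\ln m)$ and $\beta\ln m\to\infty$. The smallest amplitude detectable throughout the band obeys

$$h^2=(1+o(1))\,S_{\rm eff}\sqrt{\frac{8\ln N}{T\tau}}, \tag{6}$$

where

$$S_{\rm eff}=\begin{cases}S_0+S_B&\text{for the best static tuning},\\[2pt] 2\sqrt{S_0S_B}&\text{for the best adaptive schedule}.\end{cases} \tag{7}$$

The second value is attained by a fixed sweep, which splits the band into $Q$ channels and observes each for a time $T/Q$.

The gain in strain is therefore

$$G=\left(\frac{1+Q}{2\sqrt Q}\right)^{1/2}. \tag{8}$$

If $Q$ is not an integer, using the better neighbouring integer loses less than 1% in strain.

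The proof needs some properties of the likelihood ratio of a single power,

$$\Lambda_s(X)=e^{-s}I_0(2\sqrt{sX}).$$

Write $D(s)=E_s\ln\Lambda_s$, where $E_s$ is the mean in the presence of a signal of strength $s$.

**Lemma.** As $s\to0$, $D(s)=\tfrac12s^2+O(s^3)$. For all $s$, ${\rm Var}_s(\ln\Lambda_s)\le10\,D(s)$.

*Proof.* The variational formula for relative entropy gives, for $0\le\lambda<1$,

$$D(s)\ge\lambda E_sX-\ln E_0e^{\lambda X}=\lambda(1+s)+\ln(1-\lambda).$$

Choosing $\lambda=s/(1+s)$ yields

$$D(s)\ge s-\ln(1+s)\ge\frac{s^2}{2(1+s)}. \tag{9}$$

In the other direction, $\ln I_0(2\sqrt z)\le z-z^2/4+Cz^3$ for all $z\ge0$ and some constant $C$. Since $E_sX=1+s$ and $E_sX^2\ge2$, this gives $D(s)\le s^2/2+O(s^3)$.

For the variance we use $0\le I_1(z)/I_0(z)\le\min(z/2,1)$. The first bound makes $\ln\Lambda_s$ an $s$-Lipschitz function of $X$. Its variance is then at most $s^2\,{\rm Var}_sX=s^2(1+2s)$. The second makes it a $2\sqrt s$-Lipschitz function of the complex Gaussian $n$, so the Gaussian Poincaré inequality bounds its variance by $2s$.

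Divide by (9), using the first estimate for $s\le0.8$ and the second for $s\ge0.8$. The ratios are at most $9.36$ and $9$ respectively. ∎

The information that a schedule delivers to sub-band $b$ is

$$\mathcal I_b=\sum_kD(s_{kb}).$$

It controls detection in both directions, without any asymptotic assumption.

**Proposition.**

(a) Suppose the schedule is fixed in advance, and $\mathcal I_b-\sqrt{10\,\mathcal I_b/\beta}\ge\ln(N/\alpha)$ for every $b$. Then some test has error probabilities at most $\alpha$ and $\beta$.

(b) Let the weights $\mu_b\ge0$ sum to one. Suppose an adaptive schedule has $\sum_b\mu_b\mathcal I_b\le\bar{\mathcal I}$ whatever the data. Then every test satisfies, for $0<\delta<1/2$,

$$1-\alpha-\beta\le\frac{\bar{\mathcal I}}{(1-2\delta)\ln m}+\eta,\qquad \eta=\left(m^{-\delta}+\frac{20}{\delta^2\ln m}\right)^{1/2}. \tag{10}$$

*Proof of (a).* For template $j$ in sub-band $b$, put $\ell_j=\sum_k\ln\Lambda_{s_{kb}}(X_{kj})$. Announce a detection if some $\ell_j\ge\ln(N/\alpha)$.

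In noise $E_0e^{\ell_j}=1$, so Markov's inequality and a union bound give a false alarm probability of at most $\alpha$. For the matching template, $\ell_j$ has mean $\mathcal I_b$ and variance at most $10\,\mathcal I_b$. Chebyshev's inequality then bounds the false dismissal probability by $\beta$.

*Proof of (b).* We adapt the truncated second moment method [16] to a schedule that responds to the data. Fix $b$ and put $v=(1-2\delta)\ln m$. Let $\chi_k=1$ if $\sum_{l\le k}D(s_{lb})\le v$, and $\chi_k=0$ otherwise. This indicator is known before look $k$ is taken.

Let $\mathbb P_0$ be the law of the whole experiment in noise, and $\mathbb P_j$ its law with a signal at template $j$ of this sub-band. Let $\tilde{\mathbb P}_j$ be the law when that signal is present only in looks with $\chi_k=1$. Its likelihood ratio with respect to $\mathbb P_0$ is

$$R_j=\prod_k\Lambda_{\chi_ks_{kb}}(X_{kj}).$$

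In noise, given the past, the next factors of $R_i$ and $R_j$ are independent with mean one. Hence $E_0R_iR_j=1$ for $i\ne j$.

Under $\tilde{\mathbb P}_j$, $\ln R_j$ is the sum of $\sum_k\chi_kD(s_{kb})\le v$ and a martingale. By the Lemma, the martingale has variance at most $10v$. Chebyshev's inequality gives

$$\tilde{\mathbb P}_j(R_j>m^{1-\delta})\le\epsilon_0,\qquad\epsilon_0=\frac{10}{\delta^2\ln m}.$$

Now define

$$Z=\frac1m\sum_jR_j\,\mathbf 1\{R_j\le m^{1-\delta}\}.$$

Then $E_0Z\ge1-\epsilon_0$. The off-diagonal terms of $E_0Z^2$ contribute at most $1$, and the diagonal terms at most $m^{-\delta}$. Thus

$$E_0(Z-1)^2\le m^{-\delta}+2\epsilon_0=\eta^2 .$$

The mixture $m^{-1}\sum_j\tilde{\mathbb P}_j$ has likelihood ratio at least $Z$. Its total variation distance from $\mathbb P_0$ is therefore at most $E_0(1-Z)_+\le\eta$.

On the event $\{\mathcal I_b\le v\}$ the signal is never switched off, so $\mathbb P_j$ and $\tilde{\mathbb P}_j$ agree there. Averaging over $j$ gives

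$$\beta\ge\frac1m\sum_j\tilde{\mathbb P}_j(\text{no detection},\ \mathcal I_b\le v)\ge1-\alpha-\mathbb P_0(\mathcal I_b>v)-\eta .$$

Finally, average over $b$ with weights $\mu_b$. Markov's inequality gives $\sum_b\mu_b\mathbb P_0(\mathcal I_b>v)\le\bar{\mathcal I}/v$, which proves (10). ∎

*Proof of Theorem 1.* For amplitudes of the order (6), every tuning has

$$s_{kb}\le\frac{h^2\tau}{2S_0}=O\!\left(\sqrt{\frac{\ln N}{K}}\right)\to0 .$$

Hence, uniformly over schedules,

$$\mathcal I_b=(1+o(1))\,\frac{h^4T\tau}{8}\cdot\frac1K\sum_k\frac1{S_{kb}^2}. \tag{11}$$

The flat tuning has $K^{-1}\sum_kS_{kb}^{-2}=(S_0+S_B)^{-2}$. The sweep has noise $2S_0$ for a fraction $1/Q$ of the looks, so the same average equals

$$\frac{1}{4QS_0^2}=\frac1{4S_0S_B}.$$

If $h^2$ exceeds (6) by a fixed factor $1+\epsilon$, then $\mathcal I_b=(1+\epsilon)^2(1+o(1))\ln N$ in both cases. Part (a) then gives detection.

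For the lower bounds write $u_b=1/S_{{\rm q},b}$. The sum rule says that $M^{-1}\sum_bu_b\le1/S_B$ in every look. A static tuning therefore has a sub-band with $S\ge S_0+S_B$, and we put all the weight $\mu$ on that sub-band.

For an adaptive schedule take $\mu_b=1/M$. Every look satisfies

$$\frac1M\sum_b\frac1{S_b^2}=\frac1M\sum_b\frac{u_b^2}{(1+S_0u_b)^2}\le\frac1M\sum_b\frac{u_b}{4S_0}\le\frac1{4S_0S_B}. \tag{12}$$

In either case, suppose $h^2$ is below (6) by a fixed factor $1-\epsilon$. Then we may take $\bar{\mathcal I}=(1-\epsilon)^2(1+o(1))\ln m$. Choose a fixed $\delta$ with $1-2\delta>(1-\epsilon)^2$. The right side of (10) stays bounded away from one while the left side tends to one, a contradiction. ∎

### 2.4 Searches limited by computing cost

Theorem 1 holds $\tau$ fixed, and takes no credit for the shorter span over which each channel is analysed. The benefit to other pipelines follows from scaling alone.

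Suppose a pipeline with a given computing budget per unit bandwidth reaches $h^2=S\,H(T)$ when a span $T$ is available. The dependence on $S$ is linear because signal and noise can be rescaled together. On a sweep with $n$ channels, the same pipeline at the same cost reaches

$$h^2=\left(S_0+\frac{S_B}{n}\right)H(T/n). \tag{13}$$

This includes pipelines that use phase information between segments.

Suppose $H\propto T^{-p}$ with $0<p<1$ over the relevant spans. Treating $n$ as continuous, the optimum is $n=Q(1-p)/p$, provided this exceeds one. The static noise $S_0+S_B$ is then replaced by

$$S_{\rm eff}=\frac{S_0^{\,1-p}\,S_B^{\,p}}{p^p(1-p)^{1-p}}. \tag{14}$$

The case $p=1/2$ reproduces (7).

Prix and Shaltev [4] also identify a bounded regime, in which a fixed budget is best spent on a finite span $T_{\rm opt}$. There $H$ is constant beyond $T_{\rm opt}$, and a static detector gains nothing from further running. Sweeping turns the surplus time into lower noise. If $T=nT_{\rm opt}$, Eq. (13) gives the strain gain

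$$G_n=\left(\frac{1+Q}{1+Q/n}\right)^{1/2}. \tag{15}$$

### 2.5 A search without templates

When the floor is negligible, retuning changes the scaling with $T$ as well as its coefficient. Set $S_0=0$ and return to the full data (4). Define

$$\rho^2=\frac{h^2T}{S_B},$$

which is the squared signal-to-noise ratio of a targeted coherent search with the flat tuning.

**Theorem 2.**

(a) Any adaptive strategy that detects every monochromatic signal in the band, with error probabilities $\alpha$ and $\beta$, requires

$$\rho^2\ge2(1-\alpha)\ln(1/\beta)-2\ln2 . \tag{16}$$

The same bound holds for a targeted search with the flat tuning.

(b) For each $\epsilon>0$ there are constants $\theta$ and $C$ with the following property. Let $BT$ be sufficiently large, depending on $\epsilon$ and $\alpha$, and let

$$C\,\Phi T\ln(BT/\alpha)\le B .$$

Then one adaptive strategy detects every signal in the band with $|\dot f|\le\Phi$, with error probabilities at most $\alpha$ and $\beta$, whenever

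$$\rho^2\ge2(1+\epsilon)\left(\sqrt\theta+\sqrt{\ln(2/\beta)}\right)^2. \tag{17}$$

It uses $O(BT\ln BT)$ operations.

The threshold (17) contains neither $\alpha$ nor a number of templates. The detectable strain falls as $T^{-1/2}$, whatever combination of spin-down, orbital motion and wandering produces the drift. Taking $\beta\to0$ and then $\epsilon\to0$, both bounds become $\rho^2\sim2\ln(1/\beta)$.

By comparison, Eq. (6) requires $\rho^2\simeq\sqrt{8K\ln N}$ of a static semi-coherent search.

*Proof of (a).* Look lengths $\tau_k$ may be chosen adaptively, with $\sum_k\tau_k\le T$. For a signal of known phase at frequency $f$, the chain rule for relative entropy gives

$${\rm KL}(\mathbb P_0\|\mathbb P_f)=E_0\sum_k\frac{h^2\tau_k}{2}\sum_j\frac{|c_{kj}(f)|^2}{S_{kj}} .$$

We have $\int|c_{kj}(f)|^2df=1/\tau_k$, and the sum rule gives $\tau_k^{-1}\sum_jS_{kj}^{-1}\le A$. The integral of the relative entropy over the band is thus at most $h^2TA/2$. Some frequency therefore has ${\rm KL}\le\rho^2/2$.

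The event "no detection" has probability at least $1-\alpha$ under $\mathbb P_0$, and at most $\beta$ under $\mathbb P_f$. The data processing inequality gives

$${\rm KL}\ge(1-\alpha)\ln(1/\beta)-\ln2,$$

and (16) follows. With the flat tuning, ${\rm KL}\le\rho^2/2$ for each individual signal, which proves the last statement.

*Proof of (b).* Fix an integer $g\ge2$, and set

$$\tau^2=\frac{g^2T}{(1+3/g)B},\qquad w=(g+1)^2,\qquad\theta=2\ln(2^wg).$$

Cover the band by $n\le B\tau/g^2+2$ adjacent intervals of width $g^2/\tau$, with end points at bin frequencies. The *window* of an interval consists of its $g^2+1$ bins and $g$ more on each side, making $w$ bins. Tuning to a window gives $S=w/(\tau A)$ within it.

Visit the windows in order of increasing frequency. In each look, measure the energy $\mathcal E=\sum|y_j|^2$ in the window. Leave the window as soon as the running sum of $\mathcal E-\theta$ over its looks is non-positive. Announce a detection if a window survives

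$$J=\left\lceil\frac{\ln(2n/\alpha)}{\ln g}\right\rceil$$

looks, or if the time $T$ runs out before the sweep is complete.

*False alarms.* In noise,

$$E_0e^{(\mathcal E-\theta)/2}=2^we^{-\theta/2}=1/g .$$

A window therefore survives $i$ looks with probability at most $g^{-i}$. The probability that some window survives $J$ looks is at most $ng^{-J}\le\alpha/2$.

The numbers of looks spent in different windows are independent. Each has mean at most $g/(g-1)\le1+2/g$, and second moment at most $\sum_{i\ge0}(2i+1)g^{-i}\le6$. The number of looks available is $T/\tau\ge(1+3/g)(n-2)$.

By Chebyshev's inequality, the time runs out with probability at most $6n/(n/g-5)^2$. Since $n$ grows as $\sqrt{BT}$, this is below $\alpha/2$ for large $BT$.

*The sweep meets the signal.* For a suitable $C$, the hypothesis on $\Phi$ implies $2J\Phi\tau^2\le1$. Consider the first interval whose upper edge is at or above $f(t)$ when its visit begins. Unless a detection has already been announced, such an interval is reached, because the last interval extends to the top of the band.

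At the start of the previous visit, if there was one, $f(t)$ was above the lower edge of this interval. Each visit lasts at most $J\tau$. Throughout the present visit, $f(t)$ is therefore within $2J\Phi\tau\le1/\tau$ of the interval.

*Energy collected.* If a bin remains at least $d/\tau$ from $f(t)$, with $d\ge1$, one integration by parts in (4) gives

$$|c_j|\le\frac1{\pi d}+\frac{\Phi\tau^2}{2\pi d^2}\le\frac1{2d}.$$

The bins outside the window lie at distances of at least $g,g+1,\dots$ on either side. They carry a fraction at most $1/(2g-2)$ of $\sum|c_j|^2$. The signal energy in each look is thus at least

$$s=\frac{\kappa\rho^2}{2},\qquad\kappa=\frac{g^2}{(1+3/g)(g+1)^2}\left(1-\frac1{2g-2}\right).$$

Since $\kappa\to1$ as $g\to\infty$, we can choose $g$ so that $\kappa\ge1/(1+\epsilon)$.

*False dismissal.* For $\lambda>0$, each of these looks satisfies, conditionally on the past,

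$$E\,e^{-\lambda(\mathcal E-\theta)}\le\exp\left(\lambda\theta-\frac{\lambda s}{1+\lambda}\right).$$

Take $1+\lambda=\sqrt{s/\theta}$. The right side becomes $\zeta=e^{-(\sqrt s-\sqrt\theta)^2}$, and (17) gives $\zeta\le\beta/2$. The running sum is non-positive after $i$ looks with probability at most $\zeta^i$. The window is therefore abandoned with probability at most $\zeta/(1-\zeta)\le\beta$.

Each of the at most $T/\tau$ looks needs one Fourier transform of $O(B\tau)$ samples, which gives the operation count. ∎

### 2.6 Future prospects

A single resonance achieves most of the gain (8). When it is narrow, Eq. (2) becomes

$$\frac1{S_{\rm q}}=\frac A\pi\,\frac{\Gamma}{\Gamma^2+(f-f_c)^2}.$$

Move the centre $f_c$ uniformly through the band and neglect edge effects. With $x=\pi\Gamma/(AS_0)$, the time average of $S^{-2}$ is

$$\frac1B\int\frac{df_c}{S^2}=\frac1{2S_0S_B}\,\frac{x^{1/2}}{(1+x)^{3/2}} .$$

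This is largest at $x=1/2$, where $S_{\rm eff}^2=3\sqrt3\,S_0S_B$. The strain threshold is then only 7% above the optimum. Single-pole axion receivers are nearly optimal in the same way [9].

For illustration, take the band 500–2000 Hz and a wavelength of 1064 nm. The recycling-cavity loss contributes $\hbar\Omega^2\epsilon_{\rm src}/(\omega_0PT_{\rm ITM})$ to the floor, by the high-frequency form of Eq. (6) of [15]. We average this over the band, with loss $\epsilon_{\rm src}=500$ ppm and input mirror transmission $T_{\rm ITM}=0.0148$. We add an assumed classical noise of $7\times10^{-25}\,{\rm Hz}^{-1/2}$.

Equations (8) and (15) give the following values. Amplitude spectral densities are in units of $10^{-24}\,{\rm Hz}^{-1/2}$.

| Arms | Power | Squeezing | $\sqrt{S_B}$ | $\sqrt{S_0}$ | $Q$ | $G$ | $G_4$ |
|---|---|---|---|---|---|---|---|
| 4 km | 400 kW | 6 dB | 2.0 | 0.92 | 5 | 1.16 | 1.6 |
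| 4 km | 400 kW | none | 4.1 | 0.92 | 20 | 1.5 | 1.9 |
| 3 km | 100 kW | none | 9.5 | 1.4 | 47 | 1.9 | 1.9 |

The last column describes, for example, a two-year run and a pipeline whose optimal span is six months. All gains are measured against the ideal flat tuning for this band. That is a demanding comparison, since an interferometer tuned for binary coalescences spends much of $A$ below 500 Hz.

These detectors are far from the regime of Theorem 2. That regime needs $S_0A$ to be small compared with the window width, a multiple of $\sqrt{B/T}\simeq7$ mHz for one year. The table has $S_0A$ between about 30 and 300 Hz. Theorem 2 thus describes the limit of a detector dominated entirely by shot noise, while Theorem 1 and Eq. (13) apply at present noise floors.

## 3 Stochastic Background

For a weak background, the squared signal-to-noise ratio of a cross-correlation search is proportional to

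$$\int dt\int df\,\frac{\gamma_{12}^2(f)\,S_{\rm gw}^2(f)}{S_1(f,t)\,S_2(f,t)},$$

where $\gamma_{12}$ is the overlap reduction function [17].

Consider two identical detectors that share a schedule, and a narrow spectral feature at an unknown frequency. The relevant quantity is again the time average of $S^{-2}$. By (12), its minimum over the band cannot exceed $1/(4S_0S_B)$ for any predetermined schedule, and the sweep attains this value.

The smallest $|\gamma_{12}|S_{\rm gw}$ detectable everywhere in the band is therefore lowered by a factor $G^2$. For the three examples this is 1.3, 2.3 and 3.5. Sweeping gives no gain for a known spectral shape, because the integral is then maximised by holding the best single tuning.

## 4 Discussion

The sum rule makes the band-averaged coherent signal-to-noise ratio of a shot-noise-limited detector essentially independent of its tuning. Blind searches do not share this invariance, because they benefit when the same signal energy arrives in fewer segments. A sweep concentrates it in this way until the noise floor intervenes. Theorem 1 gives the resulting threshold, and shows that adaptivity adds nothing at leading order when each sub-band contains many templates.

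Without a floor, neither the quarter-power law nor the computing burden described in [1] is unavoidable. Theorem 2 replaces them by the scaling of a targeted search at nearly linear cost.

Several limitations remain:

- **Hardware.** The tuning must be variable without reducing $A$ or raising $S_0$. Simple detuning resonates only one signal sideband, whereas twin signal recycling resonates both [18]. No optical design or control scheme is demonstrated here.
- **Other science.** A swept detector gives up broadband sensitivity to transients. The method is best suited to a dedicated instrument, or to one of lower power, where $Q$ is largest.
- **Scope of the bounds.** They assume linear readout and Gaussian noise. They do not cover photon counting, active filters that evade (3), or the nonlinear quantum protocols of [19].

Within this model, retuning lowers the optimal semi-coherent threshold whenever $S_B$ exceeds $S_0$. The improvement is modest for a high-power squeezed detector at fixed segment length. It approaches a factor of two in strain for a lower-power detector, or for a search that cannot afford to use the whole run.
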